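# The admissible weights in the $L^1$ Hardy inequality for the fractional gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shieh and Spector proved that $\int|u||x|^{-s}dx\le C\int|D^s|u||$, where $D^s$ is the Riesz fractional gradient. For every dimension $d$ and every $s\in(0,1)$ we determine all measures that can replace $|x|^{-s}dx$: they are the measures dominated by the natural capacity of $D^s$. The main step is a strong capacitary inequality, which holds for non-negative functions and fails for functions of arbitrary sign. A Wolff-type condition on cubes is sufficient in all dimensions and necessary on the line. The admissible weights include all Fefferman–Phong weights, but the growth condition of Meyers–Ziemer type is not sufficient.

## 1 Introduction

Let $d\ge1$ and $s\in(0,1)$. The Riesz fractional gradient of $u\in C_b^\infty(\mathbb R^d)$ is

$$D^su(x)=c_{d,s}\int_{\mathbb R^d}\frac{u(x)-u(\xi)}{|x-\xi|^{d+s}}\frac{x-\xi}{|x-\xi|}\,d\xi,\tag{1}$$

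and $\operatorname{div}^sY=\sum_jD^s_jY_j$. Both operators extend by duality to $L^1((1+|x|)^{-d-s}dx)$. Let $\mathcal X$ be the class of functions $u$ for which the Riesz potential $I_{1-s}|u|$ is locally integrable and $D^su=DI_{1-s}u$ is a finite measure. We write $\|D^su\|_1$ for its total variation.

Shieh and Spector [17, Theorem 1.2] proved, with an explicit constant, that

$$\int_{\mathbb R^d}\frac{|u|}{|x|^s}\,dx\le C\,\|D^s|u|\|_1.\tag{2}$$

Their proof writes the weight as a multiple of $\operatorname{div}^s(x/|x|)$. In this paper we find all non-negative Radon measures $\mu$ for which

$$\int_{\mathbb R^d}|u|\,d\mu\le A\,\|D^s|u|\|_1.\tag{3}$$

Testing with bump functions gives the necessary condition

$$\mu(B(x,r))\le CA\,r^{d-s}\qquad\text{for all }x,r.\tag{4}$$

For the classical gradient this condition, with $s=1$, is also sufficient (Maz'ya [12], Meyers and Ziemer [13]). It is sufficient for the Gagliardo seminorm of $W^{s,1}$ as well (Ponce and Spector [15]). These results rest on a coarea formula, which fails for $D^s$ [5].

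For the fractional gradient, Spector [19] obtained all weights in $L^{d/s,\infty}$ when $d\ge2$, even with $D^su$ in place of $D^s|u|$. He also showed that (4) does not suffice for that stronger inequality [18]. The closest earlier work on (3) is by Comi and Stefani [6]. They treat the weight $|x_1|^{-s}$ and averages of its translates and rotations. Their trace theorem also gives the weights $I_{1-s}\omega$ with $\omega(B(x,r))\le r^{d-1}$.

### 1.1 The characterization

Following Liu and Xiao [10], who used it to characterize weak-type trace estimates, we define the capacity of a compact set $K$ by

$$\operatorname{cap}_s(K)=\inf\{\|D^s\varphi\|_1:\ \varphi\in C_c^\infty(\mathbb R^d),\ \varphi\ge1\text{ on }K\}.$$

For open sets we take the supremum over compact subsets. Let $M$ be the uncentered Hardy–Littlewood maximal operator.

**Theorem 1.1.** *For a non-negative Radon measure $\mu$ on $\mathbb R^d$ the following are equivalent. The least constants $A$ are comparable, with factors depending only on $d$ and $s$.*

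1. *Inequality (3) holds for all non-negative $u\in C_c^\infty(\mathbb R^d)$.*
2. *$\int Mu\,d\mu\le A\|D^s|u|\|_1$ whenever $|u|\in\mathcal X$.*
3. *$\mu(K)\le A\operatorname{cap}_s(K)$ for all compact $K$.*
4. *$\mu\le\operatorname{div}^sY$ in the sense of distributions for some $Y$ with $\|Y\|_\infty\le A$.*

Condition 2 contains (3) for all $u$ with $|u|\in\mathcal X$, where $|u|$ is identified with its precise representative. The main ingredient is the following inequality.

**Theorem 1.2.** *There is $C=C(d,s)$ such that, whenever $|u|\in\mathcal X$,*

$$\int_0^\infty\operatorname{cap}_s(\{Mu>t\})\,dt\le C\,\|D^s|u|\|_1.\tag{5}$$

### 1.2 Explicit conditions

For a dyadic cube $Q$ of side $\ell(Q)$, put $\theta_\mu(Q)=\mu(Q)/\ell(Q)^{d-s}$.

**Theorem 1.3.** *Suppose that*

$$\sum_{Q\subset Q_0}\theta_\mu(Q)^2\mu(Q)\le A^2\mu(Q_0)\qquad\text{for all dyadic }Q_0.\tag{6}$$

*Then the conditions of Theorem 1.1 hold with constant $CA$. If $d=1$, or more generally if $\mu=\mu_1\otimes\mathcal L^{d-1}$, then (6), for some $A$, is also necessary.*

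Let $\operatorname{Cap}_{\alpha,p}(K)=\inf\{\|f\|_p^p: f\ge0,\ I_\alpha f\ge1\text{ on }K\}$ be the Riesz capacity. The capacities with $\alpha p=s$ have the homogeneity of $\operatorname{cap}_s$, and among them there is an exact threshold.

**Theorem 1.4.** *Let $1<p<\infty$. The inequality*

$$\int_0^\infty\operatorname{Cap}_{s/p,p}(\{|u|>t\})\,dt\le C_p\|D^s|u|\|_1,\qquad u\in C_c^\infty(\mathbb R^d),\tag{7}$$

*holds if and only if $p\ge3/2$. Moreover, for every $d$ and $s$ there is a measure that satisfies (4) but not (3).*

**Corollary 1.5.**

(a) *If $w$ is an $A_\infty$ weight, then $\mu=w\,dx$ satisfies (3) if and only if it satisfies (4).*

(b) *Inequality (3) holds for $\mu=w\,dx$ if, for some $q>1$, the weight $w$ satisfies the Fefferman–Phong condition [8]*
$$\sup_{x,r}\ r^{sq-d}\int_{B(x,r)}w^q<\infty.$$

(c) *For a non-empty closed set $\Sigma$, inequality (3) holds with the weight $\operatorname{dist}(\cdot,\Sigma)^{-s}$ if and only if*
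$$\sup_{x\in\Sigma,\ r>0}\ r^{s-d}\int_{B(x,r)}\operatorname{dist}(\xi,\Sigma)^{-s}d\xi<\infty.$$

Thus the origin in (2) may be replaced by the boundary of a bounded Lipschitz domain, or by any Ahlfors regular set of dimension less than $d-s$.

**Remark 1.6.** The modulus on the right of (3) and (5) cannot be removed. In the spirit of [18], take $u=(-\Delta)^{(1-s)/2}\chi_B$ for a ball $B$. Then $D^su=D\chi_B$, while $|u|\ge c\operatorname{dist}(\cdot,\partial B)^{s-1}$ near $\partial B$. Hence $\int|u|\operatorname{dist}(x,\partial B)^{-s}dx=\infty$.

Our method does not give best constants, so it recovers (2) only up to the value of $C$. We also do not claim that (6) is necessary for general measures when $d\ge2$. This leaves

**Open Problem 1.7.** Is there a geometric description of $\operatorname{cap}_s$ for $d\ge2$?

The proofs use conjugate extensions $U$ of $u$ and $F$ of $D^su$ to the upper half-space; see [2, 14, 20] for such extensions. We replace truncation of $u$ by smooth cutoffs adapted to the level sets of $U$. One such truncation costs $C\|D^su\|_1$, and the difficulty is to sum the costs over all dyadic heights. This is possible because $U$ is positive and $\nabla U$ is almost orthogonal to $\nabla|F|$. The exponential weights in the argument resemble those of Jones [9].

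Section 2 sets up the extension. Section 3 proves Theorem 1.2, and Section 4 gives the estimate behind the necessity of the capacitary condition. The remaining results are proved in Section 5.

## 2 Preliminaries

We put $\sigma=1-s$ and $a=\sigma/(1+s)\in(0,1)$. In Sections 2–4 the constants $C$, and those in $O(\cdot)$, depend only on $d$ and $s$.

For $u\in C_c^\infty$ one has, by [16],

$$u=k_s*D^su,\qquad k_s(x)=c\,x|x|^{s-d-1},\tag{8}$$

where the convolution includes a scalar product. If $f\in L^1((1+|x|)^{-d-s}dx)$ and $D^sf=0$, then $\hat f$ is supported at the origin, so $f$ is constant.

Call $u$ *regular* if $u\in C_b^\infty$, $u\to0$ at infinity, and $D^su\in L^1$. The mollifications $u_\epsilon$ of $u\in\mathcal X$ are regular. Indeed, $D^su_\epsilon$ is curl free and lies, with all its derivatives, in $L^1\cap L^\infty$. Hence $k_s*D^su_\epsilon$ is regular and has the same fractional gradient as $u_\epsilon$. The difference is a constant, which is zero because the averages of $u_\epsilon$ over $B(0,R)$ tend to zero.

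From (1) we have

$$|D^s(\zeta w)-\zeta D^sw|(x)\le C\int\frac{|\zeta(x)-\zeta(\xi)|}{|x-\xi|^{d+s}}|w(\xi)|\,d\xi.\tag{9}$$

So cutting off $w\in\mathcal X\cap L^1$ at radius $R$ and then mollifying increases $\|D^sw\|_1$ by at most $CR^{-s}\|w\|_1$. We call this the *standard approximation* of $w$.

Let $\mathbb H=\{z=(x,y):x\in\mathbb R^d,\ y>0\}$. The symbols $\nabla$, $\operatorname{div}$, $\Delta$ and $\iint$ refer to $\mathbb H$, while $D$ and $\operatorname{div}_x$ act in $x$. For $f\in C_b^\infty$ define

$$(\mathcal Ff,\ \mathcal Uf)(z)=c\int_{\mathbb R^d}\frac{(\xi-x,\ y^{1+s})}{(|x-\xi|^2+y^2)^{(d+1+s)/2}}f(\xi)\,d\xi,$$

where $c$ is chosen so that $\mathcal U1=1$. Since constants are not tracked, we replace $c_{d,s}$ in (1) by this $c$. Then $F=\mathcal Ff$ and $U=\mathcal Uf$ converge uniformly to $D^sf$ and $f$ as $y\to0$, and

$$|U|+y|\nabla U|+y^s|F|+y^{1+s}|\nabla F|\le C\|f\|_\infty.$$

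The kernel of $(F,-y^{-s}U)$ is a multiple of the gradient of $(|x-\xi|^2+y^2)^{(1-d-s)/2}$, a function annihilated by $\operatorname{div}(y^s\nabla\,\cdot)$. Therefore

$$\partial_iF_j=\partial_jF_i,\qquad DU=-y^sF_y,\qquad U_y=y^s\operatorname{div}_xF.\tag{10}$$

We shall use the notation

$$J_h=y\nabla h-\sigma h\,\mathbf e_y,\qquad Lh=\operatorname{div}J_h=y\Delta h+sh_y,\qquad L^*h=y\Delta h+(1+\sigma)h_y,$$

and Green's identity

$$g\,Lh-h\,L^*g=\operatorname{div}(gJ_h-yh\nabla g).\tag{11}$$

By (10), $LF=0$, $y\Delta U=sU_y$ and $L^*U=2U_y$. Moreover

$$F(\cdot,y)=P_y*D^sf,\qquad P_y(x)=c'y^\sigma(|x|^2+y^2)^{-(d+\sigma)/2},\qquad\textstyle\int P_y=1.\tag{12}$$

This follows from the maximum principle if $f\in C_c^\infty$, and then from dominated convergence in general. Interior estimates give

$$y^{\sigma}|\nabla U(z)|\le Cy|\nabla F(z)|\le Cy^{-d-1}\int_{B(z,y/2)}|F|.\tag{13}$$

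Differentiating the kernels gives Harnack's inequality $y|\nabla h|\le Ch$ for $h=\mathcal Uf$ and for $h=P_y*f$, whenever $f\ge0$.

From now on $u$ is regular, and

$$U=\mathcal Uu,\qquad F=\mathcal Fu,\qquad m=|F|,\qquad\tau=F/|F|,\qquad V=\|D^su\|_1.$$

We set $\tau=0$ and $\nabla\tau=0$ on $\{F=0\}$.

Call a vector field $Z$ on $\mathbb H$ *tame* if $\sup_y\int|Z(x,y)|\,dx\le CV$. By (12), every field with $|Z|\le C(m+y|\nabla F|)$ is tame. Let $h$ be a measure with finite negative part. Testing with cutoffs $\zeta_1(y)\zeta_2(x/R)$, where $\int|\zeta_1'|\le2$, shows that

$$h\le\operatorname{div}Z\text{ with }Z\text{ tame}\quad\Longrightarrow\quad\iint h\le CV.\tag{14}$$

**Lemma 2.1.** *The distribution $\kappa=Lm$ is a measure with $\kappa\ge ym|\nabla\tau|^2$ and $\iint\kappa\le CV$. Almost everywhere,*

$$|Dm-\tau\operatorname{div}_xF|\le Cm|\nabla\tau|,\qquad|\nabla m\cdot\nabla U|\le Cm|\nabla\tau||\nabla U|.\tag{15}$$

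*Proof.* Since $LF=0$, we have $L\sqrt{m^2+\epsilon}\ge0$. Thus $\kappa\ge0$, and direct computation gives $\kappa=ym|\nabla\tau|^2$ on $\{F\ne0\}$. The mass bound follows from (14).

Where $F\ne0$, the symmetry of $DF$ gives $Dm=(\tau\cdot D)F$. Hence

$$Dm-\tau\operatorname{div}_xF=m\big((\tau\cdot D)\tau-\tau\operatorname{div}_x\tau\big).$$

By (10), $m_yU_y=-(\tau\cdot DU)\operatorname{div}_xF$, so $\nabla m\cdot\nabla U=DU\cdot(Dm-\tau\operatorname{div}_xF)$. Finally, $\nabla m=0$ almost everywhere on $\{F=0\}$. ∎

The next lemma is a Leibniz rule. Its proof uses the polarized form of the classical stress tensor.

**Lemma 2.2.** *Let $\Gamma$ be locally Lipschitz on $\mathbb H$, with $(1+|z|)^b\Gamma$ bounded for some $b>d$. Suppose that $\Gamma(x,y)\to\gamma(x)$ as $y\to0$. Then for every $\lambda\in\mathbb R$,*

$$\|D^s(\gamma(u-\lambda))-\gamma D^su\|_1\le C\iint|\nabla\Gamma|\big(m+y^{-s}|U-\lambda|\big).$$

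*Proof.* Let $f\in C_c^\infty$ with $|f|\le1$, and put

$$\mathbf A=(F,-y^{-s}(U-\lambda)),\qquad\mathbf B=(\mathcal Ff,-y^{-s}\mathcal Uf).$$

By (10) both fields are curl free, and $\operatorname{div}(y^s\mathbf A)=\operatorname{div}(y^s\mathbf B)=0$. Hence for $1\le j\le d$ the field

$$T^j=y^s\big(\mathbf A_j\mathbf B+\mathbf B_j\mathbf A-(\mathbf A\cdot\mathbf B)\mathbf e_j\big)\tag{16}$$

is divergence free. It satisfies $|T^j|\le C|\mathbf A|$, and its vertical component is $-F_j\,\mathcal Uf-(U-\lambda)(\mathcal Ff)_j$.

Integrate $\operatorname{div}(\Gamma T^j)$ over $\{y>t\}$. There is no flux at infinity because $b>d$. Letting $t\to0$ gives

$$\Big|\int\gamma\big(fD^s_ju+(u-\lambda)D^s_jf\big)\,dx\Big|\le C\iint|\nabla\Gamma||\mathbf A|.$$

Now take the supremum over $f$. ∎

## 3 The Capacitary Inequality

Fix $b=d+\sigma/2$, and fix $\delta\in(0,1)$ with $(b+1)(1+\delta)^2\le d+1+\sigma$. For $z'=(x',y')\in\mathbb H$ define

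$$R_{z'}(z)=(|x-x'|^2+y^2+y'^2)^{1/2},\qquad\beta_{z'}=\Big(\frac{(\sqrt d+5)\,y'}{R_{z'}+\delta y}\Big)^b,\qquad g_{z'}=\frac{y'^b}{R_{z'}^{b+1}}.$$

Then

$$\partial_y\beta_{z'}<0,\qquad|\nabla\beta_{z'}|\le Cg_{z'},\qquad-L^*\beta_{z'}\ge g_{z'}/C.\tag{17}$$

To check the last inequality, let $T=R_{z'}+\delta y$. Then $L^*T\ge(d+1+\sigma)y/R_{z'}+\delta$ and $|\nabla T|\le1+\delta$, so

$$-L^*T^{-b}=bT^{-b-1}\big(L^*T-(b+1)y|\nabla T|^2/T\big)\ge b\delta\,T^{-b-1}.$$

Partition $\mathbb H$ into the Whitney boxes $Q\times[\ell(Q),2\ell(Q))$, with $Q$ dyadic. If $z'$ lies in the box of $Q$, then $\beta_{z'}\ge1$ on $Q\times(0,2\ell(Q))$.

For $\lambda>0$, choose one point of $\{U=\lambda\}$ in each box that meets this set. Call the collection $\mathcal P_\lambda$, and put

$$n_\lambda=\sum_{z'\in\mathcal P_\lambda}\beta_{z'},\qquad g^\lambda=\sum_{z'\in\mathcal P_\lambda}g_{z'}.$$

Since $U\to0$ at infinity, $\mathcal P_\lambda$ is bounded, and $\sum y'^b<\infty$. So $n_\lambda$ is smooth on $\mathbb H$, is non-increasing in $y$, and decays like $|z|^{-b}$. The upward vertical ray from any point of $\{U\ge\lambda\}$ meets $\{U=\lambda\}$. Consequently

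$$n_\lambda\ge1\quad\text{on }\{U\ge\lambda\}.\tag{18}$$

For any collection with at most one point in each box, summing first over cubes of equal size gives

$$y\sum_{z'}g_{z'}(z)\le C\sum_{\ell\in2^{\mathbb Z}}\frac{y\,\ell^{b-d}}{(\ell+y)^{b+1-d}}\le C.\tag{19}$$

**Lemma 3.1.** *There is $\epsilon_0=\epsilon_0(d,s)\in(0,1]$ with the following property. Let $G,W>0$ and $h$ be smooth on $\mathbb H$, with $G$ and $h$ bounded. Suppose that*

$$y|\nabla G|\le\epsilon_0G,\qquad y|\nabla W|\le W,\qquad G|\nabla h|\le W|\nabla U|,\qquad h(z')=0.$$

*Then $\iint g_{z'}\,y^{-s}G|h|\le C\iint g_{z'}Wm$.*

*Proof.* By translation and scaling assume $z'=(0,1)$. Write $R=R_{z'}$ and $\omega=y^{-s}R^{-b-1}\in L^1(\mathbb H)$. By (13),

$$G|\nabla h|(z)\le Cy^{s-d-2}\int_{B(z,y/2)}Wm.\tag{20}$$

With $\Lambda=(b+1)/(b+s-d)$, let

$$X=y^\sigma R^{-b-1}\mathbf e_y-\Lambda y^{2-s}R^{-b-3}z.$$

Then $|X|\le Cy\omega$ and

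$$\operatorname{div}X=\omega\big(\sigma-\Lambda(b+3)y^2R^{-4}\big)\ge\tfrac\sigma2\omega-C\chi_{\mathcal K}.$$

Here $\mathcal K=\{R^2\le C_1y\}$, with $C_1$ large, is a closed ball in $\mathbb H$ containing $z'$. Multiply by $G|h|$ and integrate by parts. Boundary terms vanish because $\omega\in L^1$, and we obtain

$$\tfrac\sigma2\iint\omega G|h|\le C\sup_{\mathcal K}G|h|+C\iint y\omega G|\nabla h|+C\epsilon_0\iint\omega G|h|.$$

The last term is absorbed if $\epsilon_0$ is small. Since $h(z')=0$ and $G$ is comparable to a constant on $\mathcal K$, we have $\sup_{\mathcal K}G|h|\le C\sup_{\mathcal K}G|\nabla h|$. By (20) and Fubini's theorem, the first two terms are therefore at most $C\iint R^{-b-1}Wm$. ∎

For the rest of this section let $u\ge0$ and $u\not\equiv0$, so that $U>0$. For $k\in\mathbb Z$ define

$$N_k=\sum_{l\ge k}n_{2^l},\qquad W_k=\big(2^{-k}Ue^{-N_k}\big)^\eta.$$

The sum has finitely many non-zero terms because $U$ is bounded. By Harnack's inequality each Whitney box meets at most $C$ of the sets $\{U=2^l\}$. Thus (17) and (19) give $y|\nabla N_k|\le C$. We fix $\eta=\eta(d,s)\in(0,a/2]$ so small that $\eta y|\nabla N_k|\le\epsilon_0$ and $y|\nabla W_k|\le W_k$.

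Suppose that $2^j\le U(z)<2^{j+1}$. For $k>j$ we have $W_k(z)\le2^{(j+1-k)\eta}$. For $k\le j$, (18) gives $N_k(z)\ge j+1-k$, so $W_k(z)\le(2/e)^{(j+1-k)\eta}$. Hence

$$\sum_kW_k\le C.\tag{21}$$

The following estimate is the heart of the proof.

**Proposition 3.2.** $\displaystyle\sum_k\iint g^{2^k}W_k\,m\le CV$.

*Proof.* Let $\psi=\log U$, so that $\operatorname{div}(y\nabla\psi)=(1+s)\psi_y-y|\nabla\psi|^2$. Put

$$Z_k=W_k\big(J_m+\eta ym\nabla N_k+a\eta ym\nabla\psi\big).$$

Then $|Z_k|\le CW_k(m+y|\nabla F|)$. We compute the divergence using $\nabla W_k=\eta W_k\nabla(\psi-N_k)$. The terms in $\nabla m\cdot\nabla N_k$ cancel, and so do the terms in $m\psi_y$, because $a(1+s)=\sigma$. What remains is

$$\begin{aligned}\operatorname{div}Z_k=W_k\kappa+\eta W_k\Big[&mL^*N_k+(1+a)y\nabla m\cdot\nabla\psi-aym|\nabla\psi|^2\\&+\eta ym(\nabla\psi-\nabla N_k)\cdot(\nabla N_k+a\nabla\psi)\Big].\end{aligned}$$

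Completing the square gives

$$(\nabla\psi-\nabla N_k)\cdot(\nabla N_k+a\nabla\psi)\le\tfrac{(1+a)^2}4|\nabla\psi|^2\le|\nabla\psi|^2.$$

By (15),

$$(1+a)y|\nabla m\cdot\nabla\psi|\le\tfrac a2ym|\nabla\psi|^2+Cym|\nabla\tau|^2.$$

Since $\eta\le a/2$, it follows that

$$\eta W_km\,(-L^*N_k)\le CW_k\kappa-\operatorname{div}Z_k.$$

Sum over any finite set of $k$. By (21), the right side is at most $\operatorname{div}(C'J_m-\sum Z_k)$, and this field is tame uniformly in the set. By (17), $-L^*N_k\ge g^{2^k}/C$. The claim follows from (14). ∎

*Proof of Theorem 1.2.* We may assume $u\ge0$. Suppose first that $u$ is regular. Let

$$\Gamma_k=\min(1,N_k),\qquad\gamma_k(x)=\lim_{y\to0}\Gamma_k(x,y),\qquad E_k=\iint|\nabla\Gamma_k|\big(m+y^{-s}|U-2^k|\big).$$

The limit exists by monotonicity. We claim that $\sum_kE_k\le CV$.

Almost everywhere, $|\nabla\Gamma_k|\le C\chi_{\{N_k<1\}}\sum_{l\ge k}g^{2^l}$. Fix $z$ with $N_k(z)<1$. By monotonicity and (18), $U(x,t)<2^k$ for all $t\ge y$. Then (10) and Harnack's inequality give

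$$m(z)\le\int_y^\infty t^{-s}|DU(x,t)|\,dt\le C2^ky^{-s}.$$

It follows that, at $z$ and for every $l\ge k$,

$$m+y^{-s}|U-2^k|\le C2^{k-l}\big(W_lm+e^{-\eta N_l}y^{-s}|U-2^l|\big).\tag{22}$$

Indeed, $N_l(z)<1$. If $U(z)\ge2^{l-1}$, then $l=k$ and $W_l(z)\ge(2e)^{-\eta}$. Otherwise $|U-2^l|\ge2^{l-1}$, while the left side is at most $C2^ky^{-s}$.

Apply Lemma 3.1 at each $z'\in\mathcal P_{2^l}$ with

$$G=e^{-\eta N_l},\qquad W=W_l,\qquad h=2^{l-1}\big((2^{-l}U)^{1+\eta}-1\big).$$

Here $G|\nabla h|\le W_l|\nabla U|$ and $|U-2^l|\le2|h|$. Summing over $z'$ yields

$$\iint g^{2^l}e^{-\eta N_l}y^{-s}|U-2^l|\le C\iint g^{2^l}W_lm.$$

Together with (22) and Proposition 3.2, this proves the claim:

$$\sum_kE_k\le C\sum_l\sum_{k\le l}2^{k-l}\iint g^{2^l}W_lm\le CV.$$

Now set

$$w_k=\gamma_k(u-2^k)-\gamma_{k+1}(u-2^{k+1})\in L^1\cap L^\infty.$$

Since $0\le\gamma_{k+1}\le\gamma_k\le1$, Lemma 2.2 gives

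$$\sum_k\|D^sw_k\|_1\le\sum_k\int(\gamma_k-\gamma_{k+1})|D^su|+C\sum_kE_k\le CV.$$

The formula for $U$ shows that $Mu(x)\le C_0\sup_yU(x,y)$. By (18), $\gamma_k=\gamma_{k+1}=1$ on the open set $O_k=\{Mu>C_02^{k+1}\}$, so $w_k=2^k$ there. The standard approximation gives $2^k\operatorname{cap}_s(O_k)\le\|D^sw_k\|_1$. Summing over $k$ proves (5) for regular $u$.

For general $u$, apply this to the mollifications $u_\epsilon$. A compact subset of $\{Mu>t\}$ is covered by finitely many open balls on which $u$ has average greater than $t$. It therefore lies in $\{Mu_\epsilon>t\}$ for small $\epsilon$. Fatou's lemma completes the proof. ∎

## 4 Non-negative Fractional Divergences

Throughout this section $Y\in C_b^\infty(\mathbb R^d;\mathbb R^d)$, $|Y|\le1$, and $\nu=\operatorname{div}^sY\ge0$. Our aim is to bound $\nu$ by $\operatorname{cap}_s$. This is not immediate, because the test functions for $\operatorname{cap}_s$ may change sign.

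**Proposition 4.1.** *If $u\in\mathcal X\cap L^1$ and $|u|\le1$, then $\int u^2\nu\,dx\le C\|D^su\|_1$.*

*Proof.* By the standard approximation and Fatou's lemma we may assume $u\in C_c^\infty$. We may also assume $\nu\not\equiv0$.

Keep the letter $Y$ for $\mathcal UY$, and let $H_{ij}=(\mathcal FY_i)_j$. Keep the letter $\nu$ for $\operatorname{tr}H=P_y*\nu>0$. Then $\nu$ is bounded, $L\nu=0$, $y^s|H|\le C$ and $y|\nabla\nu|\le C\nu$. With a constant depending on $u$,

$$|U|\le C_u(1+|z|)^{-d},\quad m\le C_u(1+|z|)^{-d-s},\quad|\nabla U|+y^s|\nabla F|\le C_u(1+|z|)^{-d-1}.$$

These bounds justify the integrations by parts in Steps 2 and 3. They also show that

$$S_0=\int u^2\nu\,dx,\qquad S_1=\iint y^{2s-1}m^2\nu,\qquad S_2=\iint y\nu|\nabla U|^2$$

are finite. We compute $S_0$ in terms of $S_1$ in two ways and obtain two different coefficients, which forces $S_1\le CV$. Put

$$\rho=y^s(m+y|\nabla F|)\le C,\qquad E=\sqrt{V(V+S_1)}.$$

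By (13), $S_2\le C\iint\rho^2\nu/y\le CS_1$.

**Step 1: preliminary bounds.** For $f=m$ and for $f=\nu$, a computation using $a(1+s)=\sigma$ gives

$$\operatorname{div}\big(U^2J_f+2ayfU\nabla U\big)=U^2Lf+2(1+a)yU\nabla f\cdot\nabla U+2ayf|\nabla U|^2.\tag{23}$$

For $f=m$ the field is tame, so Lemma 2.1 and (14) give $\iint ym|\nabla U|^2\le CV$. Also

$$2s\iint y^{2s-1}m^3=-3\iint y^{2s}m^2m_y\le3\iint y^sm^2|DU|.$$

By the Cauchy–Schwarz inequality,

$$\iint y^{2s-1}m^3\le CV.\tag{24}$$

Let $\mathcal R=|\nu\nabla F-F\otimes\nabla\nu|$ and $\bar m=(m^2+\nu^2)^{1/2}$. Then

$$L(\bar m-\nu)=y\bar m\,\big|\nabla\big((F,\nu)/\bar m\big)\big|^2\ge y\mathcal R^2/\bar m^3.$$

The field $J_{\bar m-\nu}$ is tame, since $0\le\bar m-\nu\le m$ and $y|\nabla\nu|\le C\nu$. Thus $\iint y\mathcal R^2/\bar m^3\le CV$. For $0\le f\le C$, the Cauchy–Schwarz inequality and (24) now give

$$\iint y^sf\mathcal R\le CV^{1/2}\Big(V+\iint(y^s\nu f)^2\frac\nu y\Big)^{1/2}.\tag{25}$$

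In particular $\iint y^s\rho\mathcal R\le CE$.

**Step 2: the first identity.** Take $\lambda=0$ and $f=Y_j$ in (16), and sum over $j$. The result is the divergence free field $T_0+UT_1$, where

$$T_0=\big(y^s(\nu F+\Omega F),\,-F\cdot Y\big),\qquad T_1=-(y^{-s}Y,\,\nu),\qquad\Omega=H^T-H.$$

By (10), $\operatorname{div}T_1=0$. Hence

$$\operatorname{div}T_0=-T_1\cdot\nabla U=\nu U_y-Y\cdot F_y.\tag{26}$$

Since $\Omega$ is antisymmetric, $\Omega F\cdot F_y=m^2\,\Omega\tau\cdot\tau_y$. Using also (15), we find

$$\begin{aligned}T_0\cdot\nabla U&=-y^{2s}(\nu F+\Omega F)\cdot F_y-y^s(F\cdot Y)\operatorname{div}_xF\\&=\tfrac12y^{2s}T_1\cdot\nabla m^2+O(y^sm^2|\nabla\tau|).\end{aligned}$$

Therefore

$$\operatorname{div}\Big(UT_0+\tfrac12(U^2-y^{2s}m^2)T_1\Big)=s\,y^{2s-1}m^2\nu+O(y^sm^2|\nabla\tau|).$$

The left side integrates to $\int uY\cdot D^su+S_0/2$. The error integrates to $O(V)$ by Lemma 2.1 and (24). Thus

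$$S_0=2sS_1+O(V).\tag{27}$$

**Step 3: the second identity.** Let $\Theta=y\nabla\nu\cdot\nabla U$, which is integrable. Since $y\nu_y=-y^\sigma\operatorname{div}_xY\to0$ as $y\to0$, integrating (23) with $f=\nu$ gives

$$\sigma S_0=2(1+a)\iint U\Theta+2aS_2.$$

Let $Z=(U_yF,\,-F\cdot DU)$. By (10), $y^s\operatorname{div}Z=|\nabla U|^2$. By the definition of $\mathcal R$,

$$Z\cdot\nabla\nu=\nu\operatorname{div}Z+O(|\nabla U|\mathcal R),\qquad\partial_y(\nu m^2)=3\nu F\cdot F_y+O(m\mathcal R).$$

Integrating by parts in $S_2=\iint y^{1+s}\nu\operatorname{div}Z$, we obtain

$$2S_2=-(1+s)\iint y^{2s}\nu F\cdot F_y+O(E)=\tfrac{2s(1+s)}3S_1+O(E).$$

Consequently

$$S_0=\tfrac{2s}3S_1+O\Big(E+\Big|\iint U\Theta\Big|\Big).\tag{28}$$

**Step 4: a potential for $\Theta$.** By (10),

$$\nu\Theta=y^{1+s}\big[\nu_y(\nu\operatorname{div}_xF-F\cdot D\nu)-D\nu\cdot(\nu F_y-\nu_yF)\big],$$

so $|\Theta|\le Cy^s\mathcal R$. We also have the identities

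$$\Theta=\operatorname{div}(y\nu\nabla U)-(1+s)\nu U_y,\tag{29}$$

$$\nu U_y=\operatorname{div}T_0+\partial_y(F\cdot Y)-F\cdot Y_y,\qquad-2F\cdot Y_y=\operatorname{div}\sum_i(Y_iJ_{F_i}-yF_i\nabla Y_i).$$

The last two come from (26) and (11). Hence $\Theta=\operatorname{div}X$ for a field $X$ with $|X|\le Cy^{-s}\rho$.

The operator $-\operatorname{div}(y^{1+\sigma}\nabla\,\cdot)$ has Weinstein's fundamental solution [21]

$$\mathcal G(z,z')=c\int_0^\pi\frac{\sin^\sigma\alpha\,d\alpha}{\big(|z-z'|^2+4yy'\sin^2(\alpha/2)\big)^{(d+\sigma)/2}}.$$

Differentiating under the integral gives

$$|\nabla_{z'}\mathcal G|\le C|z-z'|^{-d}t^{-1-\sigma},\qquad t=|x-x'|+y+y'.$$

Define $q(z)=-y^\sigma\iint\nabla_{z'}\mathcal G(z,z')\cdot X(z')\,dz'$. Since $L(y^\sigma f)=\operatorname{div}(y^{1+\sigma}\nabla f)$, we have $Lq=-\Theta$.

As $X$ is tame, the kernel bound gives $\sup_y\int|q|\,dx\le CV$. Also $y|\Theta|\le Cy|\nabla F|\le CP_y*|D^su|$, so interior estimates show that $y\nabla q$ is tame. We claim further that

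$$\iint(y^sq)^2\frac\nu y\le CS_1.\tag{30}$$

We have $y^s|q(z)|\le C\iint k(z,z')\rho(z')\,dz'$, where $k=y\,y'^{-s}|z-z'|^{-d}t^{-1-\sigma}$. By the Cauchy–Schwarz inequality, it suffices to check that

$$\iint k\,(y/y')^{\sigma/2}\,dz'\le C,\qquad\iint k\,(y'/y)^{\sigma/2}\frac{\nu(z)}y\,dz\le C\frac{\nu(z')}{y'}.$$

The first integral is scale invariant, and it converges because $s+\sigma/2<1$. In the second, Harnack's inequality handles the ball $B(z',y'/2)$, and outside this ball $|z-z'|\ge t/6$. For $y,y'\le r$, the formula for $P_y$ gives

$$\int_{|x-x'|\le r}\nu(x,y)\,dx\le Cr^d\nu(x',r)\le Cr^d(r/y')^\sigma\nu(z').$$

So the part of the region $2^{j-1}y'\le t\le2^jy'$ outside the ball contributes at most $C2^{-j\sigma/2}\nu(z')/y'$. Summing over $j\ge1$ proves (30).

**Step 5: conclusion.** Put $v=q/\nu$ and $h=\tanh v$. By (25) with $f=|h|$, and by (30),

$$\iint|h\Theta|\le CE.$$

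If $\Phi$ is smooth with $\Phi(0)=0$ and $|\Phi'|\le1$, then $J_{\nu\Phi(v)}$ is tame and

$$L(\nu\Phi(v))=-\Phi'(v)\Theta+y\nu\Phi''(v)|\nabla v|^2.$$

With $\Phi=\log\cosh$, (14) gives

$$\iint y\nu|\nabla h|^2\le\iint y\nu(1-h^2)|\nabla v|^2\le CE.$$

With $\Phi=\tanh$ we then get $\iint|\Theta+L(\nu h)|\le CE$.

By (11), $UL(\nu h)$ equals $2h\nu U_y$ up to the divergence of a tame field. By (29), the latter equals

$$-\tfrac2{1+s}\big(y\nu\nabla h\cdot\nabla U+h\Theta\big)$$

up to another such divergence. Hence $|\iint U\Theta|\le C(E+\sqrt{ES_1})$.

Subtracting (28) from (27) now gives $S_1\le C(E+\sqrt{ES_1})$. Thus $S_1\le CE$, and so $S_1\le CV$. By (27), $S_0\le CV$. ∎

**Corollary 4.2.** *For every $u\in C_c^\infty$ one has $\int_{\{u>1\}}\nu\,dx\le C\|D^su\|_1$.*

*Proof.* We first construct a truncation at height $1$. The function $n_1$ and Lemma 3.1 do not require $u\ge0$. By (19) we can choose $\eta=\eta(d,s)>0$ such that $G=e^{-\eta n_1}$ satisfies $y|\nabla G|\le\epsilon_0G$. By (17) and (11),

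$$C^{-1}g^1Gm\le mL^*G\le\operatorname{div}\big((1-G)J_m+ym\nabla G\big).$$

So $\iint g^1Gm\le CV$. Lemma 3.1, with $W=G$ and $h=U-1$, then gives $\iint g^1Gy^{-s}|U-1|\le CV$.

For $j\in\{1,3\}$ let $\Gamma=\min(1,jn_1)$, with boundary value $\gamma$, and set

$$\mathcal T_ju=(1-\gamma)u+\gamma\in L^1.$$

Since $|\nabla\Gamma|\le Cg^1G$, Lemma 2.2 gives $\|D^s\mathcal T_ju\|_1\le CV$. By (18), $\gamma=1$ on $\{u>1\}$, so $\min(u,1)\le\mathcal T_ju\le1$.

Let $K\subset\{u>1\}$ be compact. The standard approximation of $\mathcal T_1u$ gives $\varphi\in C_c^\infty$ with $\varphi\le1$, $\varphi=1$ on $K$ and $\|D^s\varphi\|_1\le CV$. The functions $w_j=\mathcal T_j(-\varphi)$ satisfy $|w_j|\le1$ and $\|D^sw_j\|_1\le CV$.

On $K$ we have $w_j=2\min(1,jn)-1$, where $n$ is the boundary value of the function $n_1$ associated with $-\varphi$. Thus $w_1\le-1/2$ where $n\le1/4$, and $w_3\ge1/2$ where $n\ge1/4$. So $w_1^2+w_3^2\ge1/4$ on $K$, and Proposition 4.1 gives $\int_K\nu\le CV$. ∎

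## 5 Hardy's Inequality

*Proof of Theorem 1.1.* Theorem 1.2 and the layer cake formula show that 3 implies 2. Clearly 2 implies 1.

Assume 1, with $\mu\ne0$. The convex set

$$\Big\{D^su:\ 0\le u\in C_c^\infty,\ \int u\,d\mu\ge1\Big\}$$

is disjoint from the open ball of radius $1/A$ in $L^1$. By the Hahn–Banach theorem there is $Y$ with $\|Y\|_\infty\le A$ and $-\int Y\cdot D^su\ge1$ on this set. By homogeneity and continuity, $-\int Y\cdot D^su\ge\int u\,d\mu$ for all $0\le u\in C_c^\infty$. This is 4.

Assume 4, so that $\nu=\operatorname{div}^sY$ is a non-negative measure. Apply Corollary 4.2 to the mollifications of $Y/A$. By lower semicontinuity on open sets, $\nu(\{u>1\})\le CA\|D^su\|_1$ for all $u\in C_c^\infty$. Taking $u=2\varphi$, where $\varphi\ge1$ on $K$, gives 3. ∎

For the explicit conditions we use three known results. Let $\gamma_+(K)$ be the supremum of $\omega(K)$ over non-negative measures $\omega$ on $K$ with $\|k_s*\omega\|_{L^\infty}\le1$.

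**(A)** In every dimension, $\operatorname{Cap}_{2s/3,3/2}(K)\le C\gamma_+(K)$ (Eiderman, Nazarov and Volberg [7]).

**(B)** If $d-s<1$, that is, if $d=1$, then $\gamma_+(K)\le C\operatorname{Cap}_{2s/3,3/2}(K)$ (Mateu, Prat and Verdera [11]).

**(C)** Wolff's inequality states that $\|I_{s/p}\omega\|_{p'}^{p'}$ is comparable to $\sum_Q\theta_\omega(Q)^{p'-1}\omega(Q)$ [1, §4.5]. Combined with the trace theorem [1, Theorem 7.2.1] and the dyadic Carleson embedding theorem, it gives the following equivalence, with comparable constants. One has $\mu(K)\le A\operatorname{Cap}_{s/p,p}(K)$ for all compact $K$ if and only if

$$\sum_{Q\subset Q_0}\theta_\mu(Q)^{p'-1}\mu(Q)\le A^{p'-1}\mu(Q_0)\qquad\text{for all dyadic }Q_0.$$

*Proof of Theorem 1.3.* If $\omega$ is admissible for $\gamma_+(K)$ and $\varphi\ge1$ on $K$, then (8) gives

$$\omega(K)\le\int\varphi\,d\omega=-\int(k_s*\omega)\cdot D^s\varphi\le\|D^s\varphi\|_1.$$

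So $\gamma_+\le\operatorname{cap}_s$. Sufficiency now follows from (A) and from (C) with $p=3/2$.

Let $d=1$. Apply the Hahn–Banach theorem on $C(K)$ to the sublinear functional

$$f\mapsto\inf\{\|D^s\varphi\|_1:\ \varphi\in C_c^\infty,\ \varphi\ge f\text{ on }K\}.$$

This gives a measure $\omega\ge0$ on $K$ with $\omega(K)=\operatorname{cap}_s(K)$ and $|\int\varphi\,d\omega|\le\|D^s\varphi\|_1$ for all $\varphi$. Hence $\omega=D^sY$ for some $Y$ with $|Y|\le1$. By (8), $D^s(Y-k_s*\omega)=0$, so $Y-k_s*\omega$ is constant. Since $k_s*\omega\to0$ at infinity, $|k_s*\omega|\le2$ almost everywhere. Thus $\operatorname{cap}_s\le2\gamma_+$, and the necessity of (6) follows from Theorem 1.1, (B) and (C).

Finally, suppose that $\mu=\mu_1\otimes\mathcal L^{d-1}$ satisfies (3). Test with $u_1(x_1)\zeta(\bar x/R)$, where $x=(x_1,\bar x)$ and $u_1,\zeta$ are non-negative test functions. The fractional gradient of $x\mapsto u_1(x_1)$ is a constant multiple of $(D^su_1)(x_1)\mathbf e_1$. The error in (9) has $L^1$ norm at most $C_\zeta\|u_1\|_1R^{d-1-s}$. Dividing by $R^{d-1}$ and letting $R\to\infty$ gives (3) for $\mu_1$. Hence $\mu_1$ satisfies (6). So does $\mu$, because $\theta_\mu(I\times Q')=\theta_{\mu_1}(I)$ for every dyadic cube $I\times Q'$. ∎

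*Proof of Theorem 1.4.* Let $p\ge3/2$, and let $\omega$ be the capacitary measure of $K$, so that

$$\omega(K)=\|I_{s/p}\omega\|_{p'}^{p'}=\operatorname{Cap}_{s/p,p}(K).$$

By Wolff's and Chebyshev's inequalities, $\sum_Q\theta_\omega(Q)^{p'-1}\chi_Q\le C_p$ on a set carrying half the mass of $\omega$. Since $p'-1\le2$, the sum $\sum_Q\theta_\omega(Q)^2\chi_Q$ is bounded there too. The restriction of $\omega$ to this set therefore satisfies (6). Theorem 1.3 gives $\operatorname{Cap}_{s/p,p}(K)\le C_p\operatorname{cap}_s(K)$, and (7) follows from (5).

For the converse, define $\ell_n$ by

$$2^{-n}=\theta_n\ell_n^\sigma,\qquad\theta_n=(1+n/n_0)^{-1/2},\qquad n\ge0.$$

For large $n_0$ we have $2^{-1/\sigma}\le\ell_{n+1}/\ell_n<1/2$. Let $\mu_1$ be the natural probability measure on the symmetric Cantor set in $[0,1]$ whose $n$th generation consists of $2^n$ intervals of length $\ell_n$. Put $\mu=\mu_1\otimes\mathcal L^{d-1}$.

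We have $\theta_\mu(Q)\le C\theta_n$ when $\ell_{n+1}<\ell(Q)\le\ell_n$, and $\theta_\mu(Q)\le\ell(Q)^{-\sigma}$ when $\ell(Q)>1$. Thus $\mu$ satisfies (4). If $p<3/2$, then $p'-1>2$ and $\sum_Q\theta_\mu(Q)^{p'-1}\chi_Q$ is bounded. By (C), $\mu\le C_p\operatorname{Cap}_{s/p,p}$, so (7) would imply (3) for $\mu$.

On the other hand, at most $3\cdot2^n$ dyadic intervals $I$ with length in $(\ell_n/2,\ell_n]$ meet the Cantor set. By Hölder's inequality, they contribute at least $\theta_n^2/9$ to $\sum_{I\subset[0,2)}\theta_{\mu_1}(I)^2\mu_1(I)$. Since $\sum\theta_n^2=\infty$, condition (6) fails. By Theorem 1.3, so does (3). ∎

*Proof of Corollary 1.5.* The necessity statements follow from (4).

(a) Let $\theta_\mu\le A$. The weight satisfies a reverse Hölder inequality with some exponent $1+\epsilon\le2$. Together with Jensen's inequality this gives

$$\begin{aligned}\sum_{Q\subset Q_0}\theta_\mu(Q)^2\mu(Q)&\le A^{2-\epsilon}\sum_{Q\subset Q_0}\ell(Q)^{s\epsilon}\int_Qw^{1+\epsilon}\\&\le C_wA^{2-\epsilon}\ell(Q_0)^{s\epsilon}\int_{Q_0}w^{1+\epsilon}\le C_wA^2\mu(Q_0).\end{aligned}$$

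Now apply Theorem 1.3.

(b) We use the device of Chiarenza and Frasca [3]. For $1<t<q$, the function $w_1=(M(w^t))^{1/t}\ge w$ is an $A_1$ weight by [4]. It satisfies (4): split $w$ into its parts inside and outside $B(x,2r)$, and use the $L^{q/t}$ boundedness of $M$ for the first part and the hypothesis on larger balls for the second. Now apply (a) to $w_1$.

(c) Let $w=\operatorname{dist}(\cdot,\Sigma)^{-s}$ and $B=B(x,r)$. If $\operatorname{dist}(x,\Sigma)\le2r$, the hypothesis shows that the average of $w$ over $B$ is at most $Cr^{-s}\le C'\inf_Bw$. Otherwise $w$ is comparable on $B$ to a constant not exceeding $r^{-s}$. Hence $w\in A_1$ and $w$ satisfies (4), so (a) applies. ∎

## References

[1] D. R. Adams and L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.

[2] L. Caffarelli and L. Silvestre, An extension problem related to the fractional Laplacian, *Comm. Partial Differential Equations* 32 (2007).

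[3] F. Chiarenza and M. Frasca, A remark on a paper by C. Fefferman, *Proc. Amer. Math. Soc.* 108 (1990).

[4] R. R. Coifman and R. Rochberg, Another characterization of BMO, *Proc. Amer. Math. Soc.* 79 (1980).

[5] G. E. Comi and G. Stefani, A distributional approach to fractional Sobolev spaces and fractional variation: existence of blow-up, *J. Funct. Anal.* 277 (2019); arXiv:1809.08575.

[6] G. E. Comi and G. Stefani, Failure of the local chain rule for the fractional variation, *Port. Math.* 80 (2023); arXiv:2206.03197.

[7] V. Eiderman, F. Nazarov and A. Volberg, Vector-valued Riesz potentials: Cartan type estimates and related capacities, *Proc. Lond. Math. Soc.* 101 (2010); arXiv:0801.1855 (Theorem 4.7 and the remark following it).

[8] C. Fefferman, The uncertainty principle, *Bull. Amer. Math. Soc.* 9 (1983).

[9] P. W. Jones, $L^\infty$ estimates for the $\bar\partial$ problem in a half-plane, *Acta Math.* 150 (1983).

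[10] L. Liu and J. Xiao, Intrinsic nature of the Stein–Weiss $H^1$-inequality, arXiv:1904.03994.

[11] J. Mateu, L. Prat and J. Verdera, The capacity associated to signed Riesz kernels, and Wolff potentials, *J. Reine Angew. Math.* 578 (2005); arXiv:math/0411441.

[12] V. Maz'ya, *Sobolev Spaces*, second edition, Springer, 2011.

[13] N. G. Meyers and W. P. Ziemer, Integral inequalities of Poincaré and Wirtinger type for BV functions, *Amer. J. Math.* 99 (1977).

[14] B. Muckenhoupt and E. M. Stein, Classical expansions and their relation to conjugate harmonic functions, *Trans. Amer. Math. Soc.* 118 (1965).

[15] A. C. Ponce and D. Spector, A boxing inequality for the fractional perimeter, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* 20 (2020).

[16] T.-T. Shieh and D. Spector, On a new class of fractional partial differential equations, *Adv. Calc. Var.* 8 (2015).

[17] T.-T. Shieh and D. Spector, On a new class of fractional partial differential equations II, *Adv. Calc. Var.* 11 (2018).

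[18] D. Spector, A noninequality for the fractional gradient, *Port. Math.* 76 (2019); arXiv:1906.05541.

[19] D. Spector, An optimal Sobolev embedding for $L^1$, *J. Funct. Anal.* 279 (2020); arXiv:1806.07588.

[20] P. R. Stinga and J. L. Torrea, Extension problem and Harnack's inequality for some fractional operators, *Comm. Partial Differential Equations* 35 (2010).

[21] A. Weinstein, Generalized axially symmetric potential theory, *Bull. Amer. Math. Soc.* 59 (1953).
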